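\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathbf W}
\newcommand{\PP}{\mathbf P}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Superposition of Riesz potentials in Carnot groups]
{The superposition principle for Riesz potentials in arbitrary Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garofalo and Tyson showed that, in a group of Heisenberg type and for $2<p<Q$,
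Riesz potentials with kernel $N^{-\alpha}$ are $p$-superharmonic when
$0<\alpha\le (Q-p)/(p-1)$. We extend their theorem to every Carnot group, with
$Q$ replaced by an explicit number which equals $Q$ in groups of Heisenberg
type. In step two we prove a converse: if the original range can be reached for
a single finite $p>2$, with any homogeneous norm, then the group is of
Heisenberg type. Nevertheless, the original range survives in every Carnot group
up to a multiplicative constant. For all $1<p<Q$ we determine the exponents for
which Riesz potentials are comparable to $p$-superharmonic functions, and for
$p\ge2$ we obtain the same conclusion for arbitrary sums of nonnegative
$p$-superharmonic functions.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Newtonian potentials of positive measures are superharmonic because the
Laplacian is linear. No such reason is available for the $p$-Laplacian. Yet
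Crandall and Zhang \cite{CZ} found that, for $p>2$, positive combinations of its
fundamental solutions in $\R^n$ are $p$-superharmonic, and Lindqvist and
Manfredi \cite{LM} proved the corresponding result for Riesz potentials.
Further Euclidean versions appear in \cite{B1} and \cite{T1}. Brustad \cite{B2}
explained the phenomenon by means of a sublinear operator, the dominative
$p$-Laplacian. The first noncommutative result is due to Garofalo and Tyson
\cite{GT}, who treated groups of Heisenberg type. Their proof uses the algebraic
identities of those groups throughout. The subject of this paper is what happens
without these identities.

Let $\G$ be a Carnot group with identity $o$, Lie algebra
$V_1\oplus\dots\oplus V_r$, dilations $\delta_\lambda$ and homogeneous dimension
$Q=\sum_j j\dim V_j$. We put $\G^*=\G\setminus\{o\}$, $m=\dim V_1\ge2$ and
$k=\dim V_2$. The components of $\exp^{-1}g$ in $V_1$ and $V_2$ are denoted by
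$z$ and $t$. We fix an inner product on $V_1$ and an orthonormal basis
$e_1,\dots,e_m$. For $v\in V_1$ let $X_v$ be the corresponding left-invariant
vector field, and let $X_i=X_{e_i}$. The horizontal gradient $Xu\in V_1$ and the
symmetrized horizontal Hessian $\cH u$ are defined by $\la Xu,v\ra=X_vu$ and
$\la \cH u\,v,v\ra=X_v^2u$. We set
\[
\cL u=\tr\cH u,\qquad \cL_pu=\sum_iX_i(|Xu|^{p-2}X_iu),\qquad
\cL_\infty u=\la\cH u\,Xu,Xu\ra .
\]
For $p<\infty$, a function is $p$-superharmonic in a domain if it is lower
semicontinuous, not identically $+\infty$, and obeys the comparison principle
with continuous weak solutions of $\cL_pu=0$. For $p=\infty$ we use viscosity
supersolutions. A function $u$ is $p$-subharmonic if $-u$ is $p$-superharmonic.

A \emph{gauge} is a continuous function $N$ on $\G$, positive on $\G^*$, with
$N(\delta_\lambda g)=\lambda N(g)$ and $N(g^{-1})=N(g)$. The Riesz potentials of
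a positive measure $\mu$ are
\[
R_{Q-\alpha}(\mu)(g)=\int_\G\frac{d\mu(h)}{N(h^{-1}g)^{\alpha}},\qquad
R_Q(\mu)(g)=\int_\G\log N(h^{-1}g)\,d\mu(h),
\]
where $0\ne\alpha<Q$. We identify a density $\rho$ with the measure $\rho\,dg$.

\begin{definition}\label{D:sup}
Let $1<p\le\infty$ and $\alpha<Q$. The gauge $N$ \emph{superposes at
$(p,\alpha)$} if, for every nonnegative $\rho\in C_0(\G)$, the function
$R_{Q-\alpha}(\rho)$ is $p$-superharmonic when $\alpha>0$ and $p$-subharmonic
when $\alpha\le0$.
\end{definition}

Given an inner product on $V_2$, define $J$ by
$\la J(t)z,z'\ra=\la t,[z,z']\ra$, and let
\begin{equation}\label{N0}
N_0=(|z|^4+16|t|^2)^{1/4}.
\end{equation}
Following Kaplan \cite{K}, $\G$ is of \emph{Heisenberg type} if $r=2$ and
$|J(t)z|=|t||z|$ for all $z,t$. The critical exponent is
\[
\alpha_p=\frac{Q-p}{p-1}.
\]
Here and below, quotients of this form are read as $-1$ when $p=\infty$.

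\begin{theorem}[Garofalo--Tyson \cite{GT}]\label{T:GT}
In a group of Heisenberg type, $N_0$ superposes at $(p,\alpha)$ if $2<p<Q$ and
$0<\alpha\le\alpha_p$, if $p=Q$ and $\alpha=0$, and if $Q<p\le\infty$ and
$\alpha\le\alpha_p$.
\end{theorem}

In an arbitrary Carnot group, choose any inner product on $V_2$ such that
\begin{equation}\label{norm}
|[z,z']|\le|z||z'|,\qquad z,z'\in V_1 .
\end{equation}
This can always be arranged by scaling. We then define
\begin{equation}\label{q}
q=m+2\min_{|z|=1}\sum_{i=1}^m|[z,e_i]|^2 .
\end{equation}
The sum equals $\sum_s|J(\ve_s)z|^2$ for any orthonormal basis $(\ve_s)$ of
$V_2$. Hence $m\le q\le m+2k\le Q$, and $q=Q$ exactly when $\G$ is abelian or of
Heisenberg type. Our first result therefore contains both Theorem \ref{T:GT} and
the theorem of \cite{LM}.

\begin{theorem}\label{T:main}
Every Carnot group has a gauge $N$, smooth in $\G^*$ and equal to $N_0$ if
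$r\le2$, with the following properties.
\begin{itemize}
\item[1)] For $2<p\le\infty$, $N$ superposes at $(p,\alpha)$ if and only if
\[
\alpha\le\frac{q-p}{p-1}.
\]
\item[2)] If $\G$ is of Heisenberg type and $1<p<2$, then $N$ superposes at
$(p,\alpha)$ if and only if $\alpha\le Q+3p-8$.
\end{itemize}
In these ranges $\rho$ may be replaced by any compactly supported Radon measure
and, if $\alpha>0$, by any Radon measure whose potential is not identically
$+\infty$.
\end{theorem}

In particular, the case $p=\infty$ of Theorem \ref{T:GT} holds with the same
range in all Carnot groups. In a free Carnot group of step at least two one can
take $q=3m-2$. In the Heisenberg group with $[e_{2j-1},e_{2j}]=b_j\ve_1$, where
$0<b_1\le\dots\le b_n=1$, one has $q=2n+2b_1^2$, while $Q=2n+2$.

One may hope that a better gauge would restore the exponent $\alpha_p$. In step
two this never happens.

\begin{theorem}\label{T:converse}
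Let $\G$ have step two and fix one exponent $2<p<\infty$. The following are
equivalent.
\begin{itemize}
\item[1)] $\G$ is of Heisenberg type for some inner product on $V_2$.
\item[2)] Some gauge superposes at $(p,\alpha_p)$.
\item[3)] For each $\alpha<\alpha_p$ some gauge, which may depend on $\alpha$,
superposes at $(p,\alpha)$.
\end{itemize}
\end{theorem}

Thus in the last example, as soon as $b_1<1$, there is an interval of exponents
below $\alpha_p$ at which every gauge fails. The closest earlier result is that
of Tyson \cite{T2}: the particular function $N_0^{2-Q}$ is $\cL$-harmonic in a
group of step two only if the group is of Heisenberg type. His work is motivated
by the polarizable groups of \cite{BT}, in which one gauge yields the
fundamental solutions for all $p$. In Theorem \ref{T:converse} there is only one
$p$, and nothing is assumed about the form or the smoothness of the gauge.

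Our last result shows that this obstruction costs only a multiplicative
constant. We say that $u$ is \emph{$p$-superharmonic up to the factor $C$} if
$u\le v\le Cu$ everywhere for some $p$-superharmonic function $v$ in $\G$.

\begin{theorem}\label{T:const}
Let $\G$ be any Carnot group, $N$ any gauge, and $1<p<Q$.
\begin{itemize}
\item[1)] Let $0<\alpha<Q$. There is a constant $C$ such that every potential
$R_{Q-\alpha}(\mu)\not\equiv\infty$ of a Radon measure is $p$-superharmonic up
to the factor $C$ if and only if
\[
p\ge2\ \text{ and }\ \alpha\le\frac{Q-p}{p-1},\qquad\text{or}\qquad
p<2\ \text{ and }\ \alpha<Q-p .
\]
\item[2)] If $p\ge2$, every finite or countable sum $\sum_ju_j\not\equiv\infty$
of nonnegative $p$-superharmonic functions in $\G$ is $p$-superharmonic up to a
factor depending only on $\G$ and $p$. This is false for $p<2$.
\end{itemize}
\end{theorem}

We are not aware of Theorem \ref{T:const} even in $\R^n$. We do not settle
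whether the exact principle can hold at $\alpha_p$, for a finite $p>2$, in some
group of step three or more.

\section{Calculus on Carnot groups}\label{S:calc}

In this section we construct a gauge which satisfies
\begin{equation}\label{C}
\cH f\ge0,\qquad f\,\cL f\ge(q-1)|Xf|^2 .
\end{equation}
In groups of Heisenberg type, the first inequality for $f=N_0$ is due to
Danielli, Garofalo and Nhieu \cite{DGN}. We begin with $N_0$, which makes sense
in any step, although it is not a gauge when $r\ge3$. At a point where $z\ne0$,
put $\hat z=z/|z|$ and define $T:V_1\to\R\oplus V_2$ and $y\in V_1$ by
\[
Tv=(\la\hat z,v\ra,[\hat z,v]),\qquad y=N_0^{-2}\,T^*(|z|^2,4t).
\]

\begin{lemma}\label{L:N0}
Where $z\neq0$ we have
\begin{equation}\label{HN0}
XN_0=\frac{|z|}{N_0}\,y,\qquad
\cH N_0=\frac{|z|^2}{N_0^3}\,(I+2T^*T-3\,y\otimes y).
\end{equation}
The function $N_0$ satisfies \eqref{C} wherever it is positive.
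\end{lemma}

\begin{proof}
Along $s\mapsto g\exp(sv)$ the first two coordinates are $z+sv$ and
$t+\frac s2[z,v]$. Therefore
\begin{align*}
X_v(N_0^4)&=4|z|^2\la z,v\ra+16\la t,[z,v]\ra=4|z|N_0^2\la y,v\ra,\\
X_v^2(N_0^4)&=4|z|^2|v|^2+8\la z,v\ra^2+8|[z,v]|^2=4|z|^2(|v|^2+2|Tv|^2),
\end{align*}
and \eqref{HN0} follows from the chain rule. Applying \eqref{norm} to the
component of $v$ orthogonal to $z$, we get $\|T\|\le1$. Since $y$ is the image
of a unit vector under $T^*$, we have $y\otimes y\le T^*T\le I$, and so
$\cH N_0\ge0$. By \eqref{q}, the trace of $I+2T^*T-3y\otimes y$ is at least
$q+2-3|y|^2\ge(q-1)|y|^2$. This proves \eqref{C} for $z\neq0$. If $z=0$ and
$t\ne0$, both $XN_0$ and $\cH N_0$ vanish.
\end{proof}

From now on $\|\cdot\|$ is a fixed gauge which is smooth in $\G^*$.

\begin{proposition}\label{P:gauge}
Every Carnot group has a gauge $N$ which is smooth and satisfies \eqref{C} in
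$\G^*$, and which equals $N_0$ near $\exp(V_1)\setminus\{o\}$.
\end{proposition}

\begin{proof}
If $r\le2$ we take $N=N_0$. Otherwise let $S(g)=\|g\|+M|z|^2/\|g\|$. On the
compact set $\{z=0,\ \|g\|=1\}$ we have
\[
S=1,\qquad XS=X\|\cdot\|,\qquad \cH S=\cH\|\cdot\|+2MI .
\]
Fix $M$ so large that $S$ satisfies both inequalities \eqref{C} strictly on this
set. By continuity and homogeneity, $S$ satisfies \eqref{C} in
$\{|z|<\delta\|g\|\}$ for some $\delta>0$.

We join $N_0$ and $S$ by a regularized maximum. Take a smooth $\eta\ge0$,
supported in $[\frac12,\frac32]$, even about $1$ and of integral $1$, and put
\[
\Theta(a,b)=\int\max(a,sb)\,\eta(s)\,ds,\qquad a,b\ge0.
\]
This function is convex, homogeneous of degree one, nondecreasing in each
variable, and smooth for $a,b>0$. It equals $a$ if $a\ge2b$, and $b$ if
$b\ge2a$. Hence $N=\Theta(N_0,\ve S)$ is a gauge, smooth in $\G^*$. Since
$|z|\le N_0$, we can choose $\ve>0$ so small that the set
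$\{N_0\le2\ve S\}\cap\G^*$ lies in $\{|z|<\delta\|g\|\}$ and misses $\exp(V_1)$.

Outside this set $N=N_0$, and near a zero of $N_0$ we have $N=\ve S$. At all
remaining points both $f_1=N_0$ and $f_2=\ve S$ satisfy \eqref{C}. Let
$\Theta_1,\Theta_2\ge0$ be the partial derivatives of $\Theta$. Convexity gives
$\cH N\ge\sum\Theta_i\cH f_i\ge0$. Euler's identity and the Cauchy--Schwarz
inequality then give
\[
N\cL N\ge(q-1)\Big(\sum_i\Theta_if_i\Big)\sum_i\Theta_i\frac{|Xf_i|^2}{f_i}
\ge(q-1)|XN|^2 . \qedhere
\]
\end{proof}

\section{Singular $p$-superharmonic functions}\label{S:s}

We use the following facts of nonlinear potential theory, for $1<p<\infty$; see
\cite{HKM}, \cite{CDG}, \cite{TW} and the summary in \cite[Section 3]{PV}. A
weak supersolution $u$ agrees a.e.\ with the $p$-superharmonic function
$\operatorname{ess\,liminf}u$, and locally bounded $p$-superharmonic functions
are weak supersolutions. In a domain, $p$-superharmonicity is preserved by
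locally uniform limits and by increasing limits which are not identically
$+\infty$; this is also true for $p=\infty$. The lower semicontinuous
regularization of the infimum of a family of nonnegative $p$-superharmonic
functions is $p$-superharmonic.

If $u$ is $p$-superharmonic, then $|Xu|^{p-1}$ is locally integrable, $Xu$ being
defined by truncation, and $\nu=-\cL_pu$ is a Radon measure, the Riesz measure
of $u$. Let $d$ be the Carnot--Carath\'eodory distance, with balls $B(g,s)$, and
let
\[
\W^R\nu(g)=\int_0^R\Big(\frac{\nu(B(g,s))}{s^{Q-p}}\Big)^{\frac1{p-1}}\frac{ds}s
\]
be the Wolff potential. The next result is the extension by Trudinger and Wang
\cite{TW} of the estimate of Kilpel\"ainen and Mal\'y \cite{KM}.

\begin{proposition}\label{P:wolff}
If $u\ge0$ is $p$-superharmonic in $B(g,3R)$, with Riesz measure $\nu$, then
\[
C^{-1}\W^R\nu(g)\le u(g)\le C\Big(\inf_{B(g,R)}u+\W^{2R}\nu(g)\Big).
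\]
If $u\geq 0$ is $p$-superharmonic in $\G$, then
$C^{-1}\W^\infty\nu\le u-\inf u\le C\,\W^\infty\nu$. Here $C=C(\G,p)$.
\end{proposition}

In particular, a $p$-superharmonic function with zero Riesz measure is locally
bounded, and hence $p$-harmonic.

We call $u\in L^1_{\rm loc}(\Omega)$ \emph{$p$-admissible} in $\Omega$ if, in the
sense of distributions,
\begin{equation}\label{adm}
\cL u+(p-2)X_v^2u\le0\qquad\text{for all unit vectors }v\in V_1 .
\end{equation}
For $p=\infty$ we require $X_v^2u\le0$ instead. When $p\ge2$ this is the
horizontal form of Brustad's dominative inequality, and the next two lemmas
adapt his ideas \cite{B2}. Summing over $v=e_1,\dots,e_m$ shows that
$p$-admissible functions satisfy $\cL u\le0$. Admissibility is preserved by
positive linear combinations, left translations and $L^1_{\rm loc}$ limits. It
is therefore inherited by the smooth functions
$u_\ve(g)=\int u(h^{-1}g)\varphi_\ve(h)\,dh$, where $\varphi_\ve\ge0$ is a
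mollifier.

\begin{lemma}\label{L:adm}
{\rm(i)} A smooth concave increasing function of a continuous $p$-admissible
function is $p$-admissible. So is the minimum of two $p$-admissible functions.

{\rm(ii)} For $p<\infty$, a locally bounded $p$-admissible function is a weak
supersolution of $\cL_p$. For $1<p\le\infty$, a continuous $p$-admissible
function is $p$-superharmonic.
\end{lemma}

\begin{proof}
For smooth functions, (i) follows from the chain rule, because the operators in
\eqref{adm} have nonnegative coefficient matrices and $\min$ is a uniform limit
of smooth concave nondecreasing functions. The general case follows by
mollification.

If $u$ is smooth and $p<\infty$, the horizontal divergence of
$(|Xu|^2+\delta)^{(p-2)/2}Xu$, $\delta>0$, is at each point a positive multiple
of $\cL u+\theta(p-2)X_v^2u$, for some $\theta\in[0,1]$ and some unit $v$. It is
therefore nonpositive, and letting $\delta\to0$ shows that $u$ is a weak
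supersolution. If $u$ is only locally bounded, Caccioppoli's inequality for
$u_\ve$ gives $Xu\in L^p_{\rm loc}$. Then $Xu_\ve=(Xu)_\ve\to Xu$ in
$L^p_{\rm loc}$, and we can pass to the limit. For $p=\infty$ we have
$\cL_\infty u_\ve\le0$, and $u_\ve\to u$ locally uniformly.
\end{proof}

To treat all signs of $\alpha$ at once, we introduce the decreasing functions
\[
\kappa_\alpha(s)=\int_s^1\tau^{-\alpha-1}d\tau=
\begin{cases}(s^{-\alpha}-1)/\alpha,&\alpha\ne0,\\ -\log s,&\alpha=0.\end{cases}
\]
Wherever $N$ is smooth, the kernel $K=\kappa_\alpha(N)$ satisfies
\begin{equation}\label{HK}
\cH K=N^{-\alpha-2}\big((\alpha+1)\,XN\otimes XN-N\,\cH N\big).
\end{equation}

\begin{lemma}\label{L:crit}
Let $1<p\le\infty$ and $\alpha<Q$. A gauge $N$ superposes at $(p,\alpha)$ if and
only if $K=\kappa_\alpha(N)$ is $p$-admissible in $\G$. In this case $\rho$ may
be replaced by the measures listed in Theorem \ref{T:main}.
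\end{lemma}

\begin{proof}
For $\mu$ of compact support let $U^\mu(g)=\int K(h^{-1}g)\,d\mu(h)$. Definition
\ref{D:sup} says precisely that every $U^\rho$ is $p$-superharmonic.

Suppose that $K$ is $p$-admissible. The functions
$\int\min(K(h^{-1}g),j)\,d\mu(h)$ are continuous and $p$-admissible, and they
increase to $U^\mu$ as $j\to\infty$. So $U^\mu$ is $p$-superharmonic. When
$\alpha>0$, a general $R_{Q-\alpha}(\mu)$ is an increasing limit of potentials
of compactly supported measures.

Conversely, suppose that $N$ superposes. The functions $U^\rho$ with
$0\le\rho\in C_0^\infty(\G)$ are smooth and form a convex cone $\mathcal U$. It
is invariant under left translations and, modulo constants, under dilations.

We claim that the convex cone $\{XU(o):U\in\mathcal U\}$ is all of $V_1$.
Otherwise it lies in a half-space, and by translation there is $v\ne0$ with
$X_vU\ge0$ everywhere for all $U\in\mathcal U$. But if $\int\rho=1$, then
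$U^\rho(\exp sv)$ tends to $\kappa_\alpha(\infty)\in[-\infty,0)$ as
$s\to\infty$, while $U^\rho(o)>\kappa_\alpha(\infty)$. This proves the claim.

Given $U\in\mathcal U$ and a unit vector $v$, choose $U'\in\mathcal U$ with
$XU'(o)=v-XU(o)$. The smooth function $U+\lambda^{-1}U'\circ\delta_\lambda$ is
$p$-superharmonic. At $o$ it has horizontal gradient $v$ and horizontal Hessian
$\cH U(o)+\lambda\cH U'(o)$. Evaluating its $p$-Laplacian at $o$ and letting
$\lambda\to0$, we obtain \eqref{adm} for $U$ at $o$. By translation $U$ is
$p$-admissible, and so is $K=\lim U^{\varphi_\ve}$.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proofmain}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $N$ be the gauge of Proposition \ref{P:gauge}, and let $K=\kappa_\alpha(N)$.
By Lemma \ref{L:crit} we must decide when $K$ is $p$-admissible. In both ranges
of the theorem we have $\alpha<Q-2$. The first and second horizontal derivatives
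of $K$ are then homogeneous of degree greater than $-Q$, so they are also its
distributional derivatives in $\G$. It is thus enough to work pointwise in
$\G^*$.

Let $2<p<\infty$. By \eqref{C} and \eqref{HK},
\[
\cL K+(p-2)X_v^2K\le N^{-\alpha-2}\big((p-1)(\alpha+1)_+-(q-1)\big)|XN|^2,
\]
which is nonpositive if $\alpha\le(q-p)/(p-1)$. If $p=\infty$ and $\alpha\le-1$,
then $\cH K\le0$. For the converse, let $z$ be a unit vector at which the
minimum in \eqref{q} is attained. At the point $\exp z$, formula \eqref{HN0}
gives $N=1$, $XN=z$, $\cH N\,z=0$ and $\cL N=q-1$. Hence $X_z^2K=\alpha+1$ and
\[
\cL K+(p-2)X_z^2K=(p-1)(\alpha+1)-(q-1)
\]
at that point. This proves 1).

Now let $\G$ be of Heisenberg type and $1<p<2$. The map
$T^*(s,\tau)=s\hat z+J(\tau)\hat z$ is an isometric embedding. So $T^*T$ is an
orthogonal projection of rank $k+1$ whose range contains the unit vector $y$. By
\eqref{HN0} and \eqref{HK},
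\[
\cH K=|z|^2N^{-\alpha-4}\big((\alpha+4)\,y\otimes y-I-2T^*T\big).
\]
The last factor has eigenvalues $\alpha+1$, $-3$ and $-1$, with multiplicities
$1$, $k$ and $m-k-1$; compare \cite{CT} for the Heisenberg group. Since $p<2$,
condition \eqref{adm} is decided by the smallest eigenvalue, and reads
\[
\alpha+2-Q+(2-p)\max(3,-\alpha-1)\le0 .
\]
For $\alpha\ge-4$ this is the inequality $\alpha\le Q+3p-8$. For $\alpha<-4$
both inequalities hold. This proves 2).
\end{proof}

\section{Proof of Theorem \ref{T:converse}}\label{S:proofconverse}

In this section $\G$ has step two, $2<p<\infty$, and $\alpha$ stands for the
critical exponent $\alpha_p$, so that $(p-1)(\alpha+1)=Q-1$. By Theorem
\ref{T:main}, condition 1) implies 2) and 3). For the other implications we
first show that a critical kernel exists and solves the $p$-Laplace equation.

\begin{lemma}\label{L:limit}
Assume 2) or 3). Then there is a gauge $N$ with $N(z,-t)=N(z,t)$ such that
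$K=\kappa_\alpha(N)$ is both $p$-admissible and $p$-harmonic in $\G^*$.
\end{lemma}

\begin{proof}
We start with an observation. Let $u$ be $p$-superharmonic in $\G^*$, and
suppose that $u\circ\delta_\lambda=\lambda^{-\alpha}u+\kappa_\alpha(\lambda)$
a.e.\ for every $\lambda>0$. Then $u$ is $p$-harmonic in $\G^*$. Indeed, let
$\chi$ be a smooth nonincreasing function of $\|g\|$ which has compact support
and equals $1$ near $o$. The field $|Xu|^{p-2}Xu$ is homogeneous of degree
$1-Q$, so
\[
\int\la|Xu|^{p-2}Xu,X(\chi\circ\delta_\lambda)\ra\,dg
\]
does not depend on $\lambda$. The Riesz measure of $u$ therefore annihilates the
test functions $\chi\circ\delta_{1/\lambda}-\chi\circ\delta_\lambda$,
$\lambda>1$. These increase to $1$ on $\G^*$, so the measure is zero.

By hypothesis and Lemma \ref{L:crit}, there are gauges $N_j$ and a nondecreasing
sequence $-1<\gamma_j\to\alpha$ such that $\kappa_{\gamma_j}(N_j)$ is
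$p$-admissible. We normalize $\max_{\|g\|=1}N_j=1$. For $\gamma<\gamma'$ we have
$\kappa_\gamma\le\kappa_{\gamma'}$, and $\kappa_\gamma$ is a concave increasing
function of $\kappa_{\gamma'}$. Hence $\kappa_\gamma(N_j)$ is $p$-admissible in
$\G^*$ for all $\gamma\le\gamma_j$. The choice $\gamma=-1$ gives $\cL N_j\ge0$
in $\G^*$. By the local maximum estimate for subsolutions,
\[
\int_{1/2<\|g\|<2}N_j\,dg\ge c>0
\]
with $c$ independent of $j$.

Let $M_j=\sup_{i\ge j}N_i$, so that $N_j\le M_j\le\|\cdot\|$. The decreasing
limit $M=\lim M_j$ is homogeneous, invariant under inversion, and positive on a
set of positive measure. The functions
\[
u_j=\kappa_{\gamma_j}(M_j)=\inf_{i\ge j}\kappa_{\gamma_j}(N_i)
\]
are locally bounded and $p$-admissible in $\G^*$, and they increase to
$\kappa_\alpha(M)$. By Lemma \ref{L:adm} they have $p$-superharmonic
representatives. These increase to a $p$-superharmonic function $u$ which equals
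$\kappa_\alpha(M)$ a.e. By the observation, $u$ is $p$-harmonic, and in
particular continuous. It is $p$-admissible as an $L^1_{\rm loc}$ limit.

Thus $u=\kappa_\alpha(\tilde N)$, where $\tilde N\geq0$ is continuous and equals
$M$ a.e. If $\alpha\ge0$, then $\tilde N>0$ in $\G^*$ because $u$ is finite. If
$\alpha<0$, the same follows from Harnack's inequality for the nonzero function
$\tilde N^{-\alpha}=1+\alpha u$. So $\tilde N$ is a gauge.

Finally, $(z,t)\mapsto(-z,t)$ is an automorphism which preserves \eqref{adm}.
Hence $K(z,t)=\frac12(u(z,t)+u(-z,t))$ is $p$-admissible, and by the observation
it is $p$-harmonic. It has the form $\kappa_\alpha(N)$ for a gauge $N$ which is
even in $z$. Since $(z,t)^{-1}=(-z,-t)$, $N$ is also even in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:converse}]
Let $N$ and $K$ be as in Lemma \ref{L:limit}. We derive an overdetermined system
for $N$ and expand it to second order along $\{t=0\}$.

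\smallskip
\emph{Step 1: the system.} Citti and Mukherjee \cite[Theorem 1.3 and Corollary
1.4]{CM} proved two facts in step two. First, $p$-harmonic functions have
continuous horizontal gradient. Second, weak solutions of
$\sum X_i\mathcal A_i(Xu)=0$ are smooth if $\mathcal A$ is smooth,
$\mathcal A(0)=0$, and $D\mathcal A(\xi)$ is a symmetric matrix comparable to
$(1+|\xi|^2)^{(p-2)/2}I$. By homogeneity, $X_zK\ne0$ at $(z,0)$ for $z\ne0$.
Near such a point $|XK|$ is bounded below, so we may alter $|\xi|^{p-2}\xi$ near
$\xi=0$ and apply the second fact. It follows that $N$ is smooth in a
neighborhood of $\{(z,0):z\ne0\}$, with $XN\ne0$.

In this neighborhood the equation $\cL_pK=0$ says that equality holds in
\eqref{adm} for $v=XK/|XK|$. As $p>2$, this vector maximizes the quadratic form
$\cH K$ on the unit sphere, so it is an eigenvector. Write $Y=XN$ and $H=\cH N$.
By \eqref{HK} there is a smooth function $\sigma$ with
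\begin{equation}\label{sys}
HY=\sigma Y,\qquad N\big(\tr H+(p-2)\sigma\big)=(Q-1)|Y|^2 .
\end{equation}
The form of this system is unchanged if $N$ is multiplied by a positive
constant.

Fix any inner product on $V_2$, and define $F=F_z:V_1\to V_2$ by
$Fv=\frac12[z,v]$. Note that $Fz=0$. Since $(z,t)\exp(sv)=(z+sv,t+sFv)$, the
quantities $X_vN$ and $X_v^2N$ are the first and second Euclidean derivatives of
$N$ in the direction $(v,Fv)$. As $N$ is even in $t$,
\[
N(z,t)=n(z)+\tfrac12\beta(z,t)+O(|t|^4),\qquad\beta(z,t)=\la B(z)t,t\ra ,
\]
where $n$ is homogeneous of degree $1$ and the symmetric matrix $B$ is
homogeneous of degree $-3$. Below, $\nabla$ and $\partial_v$ act on $z$ only.
Let $Y_j$, $H_j$, $\sigma_j$ be the terms of degree $j$ in $t$ in the Taylor
expansions of $Y$, $H$, $\sigma$. Then
\begin{gather*}
Y_0=\nabla n,\qquad Y_1=F^*Bt,\qquad Y_2=\tfrac12\nabla\beta,\\
H_0=\nabla^2n+A,\quad\text{where }A=F^*BF,\\
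\la H_1v,w\ra=\la(\partial_vB)t,Fw\ra+\la(\partial_wB)t,Fv\ra .
\end{gather*}
Moreover $H_2=\frac12\nabla^2\beta+F^*EF$, where $E$ is the Hessian in $t$ of
the quartic term of $N$. This last term disappears when we apply $H_2$ to $z$.
Indeed, $Fz=0$ and Euler's identity give
\begin{equation}\label{euler}
H_0z=0,\qquad H_1z=-3F^*Bt,\qquad H_2z=-2\nabla\beta .
\end{equation}

\smallskip
\emph{Step 2: order zero.} Pairing $H_0\nabla n=\sigma_0\nabla n$ with $z$
gives $\sigma_0n=0$. Hence, for all $z\neq0$,
\begin{equation}\label{zero}
\sigma_0=0,\qquad H_0\nabla n=0,\qquad n\tr H_0=(Q-1)|\nabla n|^2 .
\end{equation}

\smallskip
\emph{Step 3: order one.} Let $\Sigma$ be the set of critical points of $n$ on
the unit sphere of $V_1$. It is closed and nonempty. Fix $z\in\Sigma$ and scale
$N$ so that $n(z)=1$; then $\nabla n(z)=z$. The terms of degree one in
$HY=\sigma Y$ give $H_0F^*Bt-3F^*Bt=\sigma_1z$. The left side is orthogonal to
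$z$, so at this point
\begin{equation}\label{one}
\sigma_1=0,\qquad H_0F^*B=3F^*B,\qquad H_0A=AH_0=3A .
\end{equation}
By \eqref{euler} and \eqref{zero}, $H_0(\nabla n-n\,z/|z|^2)=0$ identically on
$V_1\setminus\{0\}$, and the vector in parentheses vanishes at our point.
Differentiating there in a direction $v\perp z$, we find
$H_0(\nabla^2n\,v-v)=0$. Since $\nabla^2n=H_0-A$, this means that
\[
H_0^2-H_0=3A\qquad\text{on }z^\perp .
\]
Together with \eqref{one}, this shows that $H_0=3I$ and $A=2I$ on the range of
$A$, and that the eigenvalues of $H_0$ on $z^\perp\cap\ker A$ belong to
$\{0,1\}$. Now \eqref{zero} gives
\[
Q-1=\tr H_0\le m-1+2\rank A\le m-1+2k=Q-1 .
\]
So equality holds throughout. Thus $\rank A=k$, the map $F$ is onto, $B$ is
invertible, and $H_0=I$ on $z^\perp\cap\ker F$. From $AF^*=2F^*$ we also get
\begin{equation}\label{B}
B=2(FF^*)^{-1}.
\end{equation}

In particular $H_0(z)$ has rank $m-1$. For unit vectors $z'$ near $z$, the
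kernel of $H_0(z')$ is therefore the line through $z'$, and by \eqref{zero} it
contains $\nabla n(z')$. Thus $\Sigma$ is open, and so it is the whole sphere.
After one scaling, $n(z)=|z|$, and the conclusions of this step hold at every
unit vector $z$.

\smallskip
\emph{Step 4: order two.} Let $|z|=1$. Since $\sigma_0=\sigma_1=0$, we have
\[
H_2z+H_1Y_1+H_0Y_2=\sigma_2z .
\]
We pair this with $v\perp z$. By \eqref{B}, $FY_1=2t$, so
\[
\la H_1Y_1,v\ra=\la(\partial_{Y_1}B)t,Fv\ra+2\partial_v\beta .
\]
The last term cancels $\la H_2z,v\ra$, and there remains
\begin{equation}\label{two}
\la\nabla\beta,H_0v\ra+2\la(\partial_{Y_1}B)t,Fv\ra=0 .
\end{equation}
If $Fv=0$, then $H_0v=v$, and \eqref{two} gives $\partial_v\beta=0$.

The orthogonal complement of $\ker F$ consists of the vectors $v=F^*Ba$ with
$a\in V_2$. For these, $H_0v=3v$ and $Fv=2a$. Consider the trilinear form
\[
c(a;b,b')=\la(\partial_{F^*Ba}B)\,b,b'\ra ,
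\]
which is symmetric in $b,b'$. Equation \eqref{two} becomes
\[
3c(a;t,t)+4c(t;t,a)=0 .
\]
Taking $a=t$ gives $c(t;t,t)=0$ for all $t$. Differentiating this identity with
respect to $t$ gives
\[
c(a;t,t)+2c(t;t,a)=0 .
\]
The last two displays imply $c(a;t,t)=0$. We have shown that $\partial_vB=0$ for
all $v\perp z$. Hence $B$ equals a constant matrix $B_0$ on the unit sphere, and
$B_0$ is positive definite by \eqref{B}.

Since $F^*t=\frac12J(t)z$, formula \eqref{B} now says that
$|J(t)z|^2=8\la B_0^{-1}t,t\ra|z|^2$ for all $z$ and $t$. Give $V_2$ the inner
product $\frac18\la B_0t,t'\ra$. The associated map is $J'(t)=J(B_0t/8)$, and
\[
|J'(t)z|^2=\tfrac18\la B_0t,t\ra\,|z|^2 .
\]
Thus $\G$ is of Heisenberg type.
\end{proof}

\section{Proof of Theorem \ref{T:const}}\label{S:proofconst}

Here $1<p<Q$. The constants implicit in $\lesssim$ and $\approx$ depend only on
$\G$, $p$ and, where it occurs, $\alpha$. Any two gauges are comparable, so we
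may take $N=d(o,\cdot)$.

We use the dyadic cubes of Christ \cite{Ch}, in the form given in \cite{HK}.
There are $\theta\in(0,1)$ and Borel partitions $\cD_n$ of $\G$,
$n\in\mathbb Z$, such that $\cD_{n+1}$ refines $\cD_n$, and each $I\in\cD_n$
contains a ball of radius $c\theta^n$ and has diameter at most $C\theta^n$. Let
$\cD$ be the disjoint union of the $\cD_n$. For $I\in\cD_n$ put
$\ell_I=\theta^n$, so that $|I|\approx\ell_I^Q$, and let $I^*$ be the open
$\ell_I$-neighborhood of $I$. We write $I\preceq I'$ if $I'$ is $I$ or an
ancestor of $I$; in this case $I^*\subset I'^*$.

The cubes $I\in\cD_n$ with $g\in I^*$ are bounded in number, cover
$B(g,\theta^n)$, and lie in $B(g,C\theta^n)$. This has two consequences. First,
for fixed $\gamma>0$,
\begin{equation}\label{geom}
\sum_{I\preceq I'}(\ell_I/\ell_{I'})^\gamma\,1_{I^*}\lesssim1_{I'^*}.
\end{equation}
Second, if for $\Phi:\cD\to[0,\infty)$ we define
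\[
\PP\Phi=\sum_{I\in\cD}b_I1_{I^*},\qquad
b_I=\Big(\frac{\Phi(I)}{\ell_I^{Q-p}}\Big)^{\frac1{p-1}},
\]
then $\PP\nu\approx\W^\infty\nu$ for every Radon measure $\nu$, and
\begin{equation}\label{dyR}
R_{Q-\alpha}(\mu)\approx\sum_I\frac{\mu(I)}{\ell_I^{\alpha}}1_{I^*}=\PP\Phi_\mu,
\qquad\Phi_\mu(I)=\mu(I)^{p-1}\ell_I^{\,Q-p-\alpha(p-1)} .
\end{equation}
For measures, such dyadic potentials go back to Hedberg and Wolff \cite{HW}. The
point of the proof is that $\Phi$ need not be additive. Call $\Phi$
\emph{superadditive} if $\Phi(I)$ is at least the sum of $\Phi$ over the
children of $I$, for every $I$.

\begin{lemma}\label{L:dyadic}
{\rm(i)} Let lower semicontinuous functions $w_n\ge0$ increase to
$w\not\equiv\infty$, and let $v_n$ be $p$-superharmonic with
$w_n\le v_n\le Cw$. Then $w$ is $p$-superharmonic up to the factor $C$.

{\rm(ii)} If $\Phi$ is superadditive and $\PP\Phi\not\equiv\infty$, then
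$\PP\Phi$ is $p$-superharmonic up to a factor depending only on $\G$ and $p$.
\end{lemma}

\begin{proof}
(i) The lower semicontinuous regularization of $\inf_{j\ge n}v_j$ is
$p$-superharmonic, lies between $w_n$ and $Cw$, and increases with $n$. Its
limit is the required function.

(ii) Let $\cT_n$ be the family of cubes in $\cD_{-n}\cup\dots\cup\cD_n$ whose
ancestor in $\cD_{-n}$ meets $B(o,n)$. These families are finite and increase to
$\cD$. For $I\in\cT_n$, let $a_I\ge0$ be $\Phi(I)$ minus the sum of $\Phi$ over
those children of $I$ which belong to $\cT_n$. Spread this excess uniformly over
$I$, by setting
\[
d\nu_n=\sum_{I\in\cT_n}a_I\,|I|^{-1}1_I\,dg .
\]
For any cube $I$, the sum of $a_{I'}$ over $I'\in\cT_n$ with $I'\preceq I$ is at
most $\Phi(I)$, with equality if $I\in\cT_n$. Hence $\nu_n(I)\ge\Phi(I)$ for
$I\in\cT_n$, while for all $I$ we have
$\nu_n(I)\le\sum_{I'\succeq I}\Phi(I')|I|/|I'|$. It follows that
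\[
\frac{\nu_n(I)}{\ell_I^{Q-p}}
\lesssim\sum_{I'\succeq I}\Big(b_{I'}\frac{\ell_I}{\ell_{I'}}\Big)^{p-1}
\frac{\ell_I}{\ell_{I'}}
\lesssim\Big(\sum_{I'\succeq I}b_{I'}\frac{\ell_I}{\ell_{I'}}\Big)^{p-1}.
\]
In the last step we bounded each $b_{I'}\ell_I/\ell_{I'}$ by the sum of these
numbers and summed a geometric series. By \eqref{geom},
\[
\sum_{I\in\cT_n}b_I1_{I^*}\le\PP\nu_n\lesssim\PP\Phi .
\]

The density of $\nu_n$ is bounded and has compact support. By the Folland--Stein
Sobolev inequality \cite{F}, the functional
$\frac1p\int|Xv|^p\,dg-\int v\,d\nu_n$ has a minimizer $v_n\ge0$ in the
completion of $C_0^\infty(\G)$ under $\|Xv\|_p$, and $v_n\in L^{pQ/(Q-p)}(\G)$.
Its $p$-superharmonic representative has Riesz measure $\nu_n$ and infimum zero.
So $v_n\approx\PP\nu_n$ by Proposition \ref{P:wolff}, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:const}]
\emph{The case $p\ge2$.} If $\alpha\le\alpha_p$, the exponent of $\mu(I)$ in
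$\Phi_\mu$ is at least $1$ and that of $\ell_I$ is nonnegative. So $\Phi_\mu$ is
superadditive, and we conclude by \eqref{dyR} and Lemma \ref{L:dyadic}.

Conversely, take for $\mu$ the unit mass at $o$. A $p$-superharmonic function
comparable to $N^{-\alpha}$ has infimum zero and nonzero Riesz measure. By
Proposition \ref{P:wolff} it is at least $cN^{-\alpha_p}$ near infinity. Hence
$\alpha\le\alpha_p$.

For 2), let $\nu_j$ be the Riesz measure of $u_j$, and set
\[
\Phi(I)=\Big(\sum_j\nu_j(I)^{\frac1{p-1}}\Big)^{p-1}.
\]
Then $\PP\Phi=\sum_j\PP\nu_j$, and Proposition \ref{P:wolff} gives
$\sum_ju_j\approx\sum_j\inf u_j+\PP\Phi$. Let $g$ be a point where the sum is
finite. Every cube $I$ has an ancestor $I'$ with $g\in I'^*$, so
$\Phi(I)\le\Phi(I')<\infty$. Since $1/(p-1)\le1$, the reverse Minkowski
inequality shows that $\Phi$ is superadditive. We apply Lemma \ref{L:dyadic} and
add the constant $\sum_j\inf u_j$.

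\smallskip
\emph{The case $p<2$, sufficiency.} Let $\gamma=Q-p-\alpha>0$. By Lemma
\ref{L:dyadic}(i) we may assume that $\mu$ is finite. Put
$D(I)=\mu(I)/\ell_I^{Q-p}$. For cubes with $\mu(I)>0$, the coefficients of
$\PP\Phi_\mu$ are $b_I=D(I)\ell_I^\gamma$, and
\[
\Phi_\mu(I)=\mu(I)\,D(I)^{p-2}\,\ell_I^{\gamma(p-1)} .
\]
Call such a cube \emph{good} if $D(I)\ge D(I')$ for all $I'\succeq I$, and let
$\Psi(I')$ be the sum of $\Phi_\mu(I)$ over the good cubes $I\preceq I'$.
Clearly $\Psi$ is superadditive, and $\Psi\ge\Phi_\mu$ on good cubes. For good
$I\preceq I'$ we have $D(I)^{p-2}\le D(I')^{p-2}$, because $p<2$. Summing one
generation at a time, we obtain $\Psi\lesssim\Phi_\mu$.

Since $\mu$ is finite, $D$ tends to zero along the ancestors of any cube. If
$\mu(I)>0$, the maximum of $D(I')$ over $I'\succeq I$ is therefore attained. A
maximizing cube $I'$ is good and satisfies
$b_I\le b_{I'}(\ell_I/\ell_{I'})^\gamma$. By \eqref{geom},
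\[
\PP\Phi_\mu\lesssim\sum_{I'\text{ good}}b_{I'}1_{I'^*}\le\PP\Psi
\lesssim\PP\Phi_\mu .
\]
We conclude by applying Lemma \ref{L:dyadic} to $\Psi$.

\smallskip
\emph{The case $p<2$, necessity.} Put $s=Q-p$. Since $s<Q$, we can fix a small
$\tau>0$ such that every closed ball of radius $R$ contains at least
$3\tau^{-s}$ closed balls of radius $\tau R$ at mutual distances at least
$\tau R$. Let $n_0=1$, and let $n_j$ be the least multiple of $n_{j-1}$ which is
at least $(j+1)\tau^{-js}$. Then $n_j/n_{j-1}\le3\tau^{-s}$ and
$n_j\approx(j+1)\tau^{-js}$.

Start from the closed unit ball, and at stage $j$ place $n_j/n_{j-1}$ such balls
inside each ball of the previous stage. This produces a compact set $E$ and a
probability measure $\mu$ on $E$ which gives mass $1/n_j$ to each ball of stage
$j$. Thus
\[
\mu(B(g,R))\approx\frac{R^{s}}{\log(1/R)},\qquad g\in E,\quad 0<R<\tfrac12 .
\]
For every $\alpha\ge s$ it follows that $\int d(h,g)^{-\alpha}d\mu(h)=\infty$ on
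$E$. On the other hand $\W^{10}\mu<\infty$ on $E$, because $1/(p-1)>1$.

Let $v\ge0$ be $p$-superharmonic in $\G$, with Riesz measure $\nu$. By the basic
covering lemma, the set of $g\in E$ where
\[
\sup_{0<R<2}\frac{\nu(B(g,R))}{\mu(B(g,5R))}>\lambda
\]
has $\mu$-measure at most $\nu(B(o,3))/\lambda$. Hence $\W^2\nu<\infty$ at
$\mu$-almost every point, and by Proposition \ref{P:wolff} so is $v$. For
$\alpha\ge s$, the potential of $\mu$ therefore has no $p$-superharmonic
majorant at all. This completes the proof of 1).

It remains to disprove 2) for $p<2$. Consider the finite sums
\[
w_j(g)=\frac1{n_j}\sum_B\Big(\max_{h\in B}d(h,g)\Big)^{-\alpha_p},
\]
taken over the balls $B$ of stage $j$. They are continuous and increase to
$\int d(h,g)^{-\alpha_p}d\mu(h)$. If $h_B$ is the center of $B$, the
corresponding summand is comparable to
$\min(d(h_B,g)^{-\alpha_p},\tau^{-j\alpha_p})$. By Lemma \ref{L:dyadic}(ii),
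applied to the unit mass at $h_B$, it is $p$-superharmonic up to a uniform
factor. If 2) held, the same would be true of the $w_j$ and, by Lemma
\ref{L:dyadic}(i), of their limit. This is impossible, since $\alpha_p>s$.
\end{proof}

We end with what remains undecided. The range in Theorem \ref{T:main} is sharp
for the gauge constructed there, but a gauge adapted to $p$ can do better. For
instance, if $0<\alpha<Q-2$, Folland's kernel \cite{F} of
$(-\cL)^{-(Q-\alpha)/2}$ has the form $N^{-\alpha}$ for a smooth gauge $N$, and
its sub-Laplacian is strictly negative in $\G^*$. By homogeneity and compactness
it is $p$-admissible for $p$ close to $2$. We have not determined the supremum
of the exponents at which some gauge superposes. In step two, Theorem
\ref{T:converse} decides when it reaches $\alpha_p$; in higher step we do not
know whether this can happen for a finite $p>2$. The proof of Theorem
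\ref{T:converse} also uses the symmetry $N(g^{-1})=N(g)$, and we do not know
whether that hypothesis can be dropped.

\begin{thebibliography}{HKM}

\bibitem[BT]{BT} Z. M. Balogh and J. T. Tyson, \emph{Polar coordinates in Carnot
groups}, Math. Z. \textbf{241} (2002), 697--730.

\bibitem[B1]{B1} K. K. Brustad, \emph{Superposition in the $p$-Laplace
equation}, Nonlinear Anal. \textbf{158} (2017), 23--31; arXiv:1601.04492.

\bibitem[B2]{B2} K. K. Brustad, \emph{Superposition of $p$-superharmonic
functions}, Adv. Calc. Var. \textbf{13} (2020), 155--177; arXiv:1705.08203.

\bibitem[CDG]{CDG} L. Capogna, D. Danielli and N. Garofalo, \emph{An embedding
theorem and the Harnack inequality for nonlinear subelliptic equations}, Comm.
Partial Differential Equations \textbf{18} (1993), 1765--1794.

\bibitem[Ch]{Ch} M. Christ, \emph{A $T(b)$ theorem with remarks on analytic
capacity and the Cauchy integral}, Colloq. Math. \textbf{60/61} (1990),
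601--628.

\bibitem[CM]{CM} G. Citti and S. Mukherjee, \emph{Regularity of quasi-linear
equations with H\"ormander vector fields of step two}, Adv. Math. \textbf{408}
(2022); arXiv:2110.04377.

\bibitem[CZ]{CZ} M. G. Crandall and J. Zhang, \emph{Another way to say
harmonic}, Trans. Amer. Math. Soc. \textbf{355} (2003), 241--263.

\bibitem[CT]{CT} A. Cutr\`\i\ and N. Tchou, \emph{Barrier functions for
Pucci--Heisenberg operators and applications}, arXiv:math/0702818.

\bibitem[DGN]{DGN} D. Danielli, N. Garofalo and D.-M. Nhieu, \emph{Notions of
convexity in Carnot groups}, Comm. Anal. Geom. \textbf{11} (2003), 263--341.

\bibitem[F]{F} G. B. Folland, \emph{Subelliptic estimates and function spaces on
nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem[GT]{GT} N. Garofalo and J. T. Tyson, \emph{Riesz potentials and
$p$-superharmonic functions in Lie groups of Heisenberg type}, Bull. Lond. Math.
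Soc. \textbf{44} (2012), 353--366; arXiv:1005.4090.

\bibitem[HW]{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear
potential theory}, Ann. Inst. Fourier (Grenoble) \textbf{33} (1983), 161--187.

\bibitem[HKM]{HKM} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear
Potential Theory of Degenerate Elliptic Equations}, Oxford Univ. Press, 1993.

\bibitem[HK]{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a
doubling metric space}, Colloq. Math. \textbf{126} (2012), 1--33.

\bibitem[K]{K} A. Kaplan, \emph{Fundamental solutions for a class of
hypoelliptic PDE generated by composition of quadratic forms}, Trans. Amer.
Math. Soc. \textbf{258} (1980), 147--153.

\bibitem[KM]{KM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and
potential estimates for quasilinear elliptic equations}, Acta Math.
\textbf{172} (1994), 137--161.

\bibitem[LM]{LM} P. Lindqvist and J. J. Manfredi, \emph{Note on a remarkable
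superposition for a nonlinear equation}, Proc. Amer. Math. Soc. \textbf{136}
(2008), 133--140.

\bibitem[PV]{PV} N. C. Phuc and I. E. Verbitsky, \emph{Quasilinear equations
with source terms on Carnot groups}, arXiv:1201.3586.

\bibitem[TW]{TW} N. S. Trudinger and X.-J. Wang, \emph{On the weak continuity of
elliptic operators and applications to potential theory}, Amer. J. Math.
\textbf{124} (2002), 369--410.

\bibitem[T1]{T1} J. T. Tyson, \emph{Superposition of fundamental solutions of
second order quasilinear equations}, arXiv:1610.01225.

\bibitem[T2]{T2} J. T. Tyson, \emph{Stability theorems for H-type Carnot
groups}, arXiv:2208.04925.

\end{thebibliography}

\end{document}
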